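\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\T}{\stackrel{\alpha}{\sim}}
\newcommand{\pP}{\mathbf{P}}
\newcommand{\pQ}{\mathbf{Q}}
\newcommand{\cP}{\mathcal{P}_n}
\newcommand{\cT}{\mathcal{T}_n}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}

\title{Cross-ratio dynamics and coin tossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnold, Fuchs, Izmestiev, and Tabachnikov proved that cross-ratio dynamics is
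completely integrable on the moduli spaces of twisted and of closed polygons in
the projective line. We give a short, self-contained proof of both theorems.
In suitable coordinates, the integrals are the binomial moments of the number of
descents in a cyclic sequence of coin tosses, and the dynamics exchanges heads
and tails. This one identity yields the conservation laws, the Casimir
functions, and the integrals of closed polygons. No Lax matrices, monodromy
matrices, or continuants are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation: coins on a circle}

Arrange $n$ biased coins on a circle and toss them. Going once around, one
passes from heads to tails exactly as often as from tails to heads. We shall see
that this observation accounts for the conservation laws of the following
dynamical system.

Let $\pP=(p_i)$ and $\pQ=(q_i)$ be polygons in the projective line $\PP^1$, that
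is, ideal polygons in the hyperbolic plane or space. Fix $\alpha\ne0,1$ and
write $\pP\T\pQ$ if, for all $i$,
\begin{equation}\label{rel}
[p_i,p_{i+1},q_i,q_{i+1}]=\alpha,\qquad\text{where}\quad
[z_1,z_2,z_3,z_4]=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}.
\end{equation}
The two main theorems of Arnold, Fuchs, Izmestiev, and Tabachnikov \cite{AFIT}
say that this correspondence is completely integrable on projective classes of
twisted polygons and on those of closed polygons. Our aim is to prove both in
full by simpler means.

\subsection{Plan of the paper and main results}

Section \ref{spaces} parametrizes pairs of related polygons by $n$ numbers
$x_i$. Interchanging the two polygons replaces $x_i$ by $1-x_i$.

In Section \ref{coins} we read $x_i$ as the probability that the $i$th coin
shows heads, and we express the integrals through the number of descents
(Theorem \ref{thm:coins}). Their invariance and a formula for the Casimir
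function follow at once. In \cite{AFIT} these facts come from traces of Lax or
monodromy matrices and from identities for continuants.

Section \ref{twisted} proves integrability for twisted polygons (Main Theorem
\ref{main1}), and Section \ref{closed} does so for closed ones (Main Theorem
\ref{main2}). The gain is largest in the closed case. There the proof in
\cite{AFIT} uses a degeneration of a Jacobian matrix along the subvariety of
closed polygons, written out for even $n$, and limits of tangent spaces to the
isomonodromic foliation. We use instead the lowest terms of the integrals and a
computation with two covectors. Both parities of $n$ are treated together.

Besides elementary Poisson geometry, the only result we use without proof is the
algebraic Sard theorem, stated in Section \ref{lowest}.

\subsection{Related work}

The closest work is \cite{AFIT}; section numbers below refer to its arXiv version
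of December 2018. We keep its general frame. The coordinates $x_i$, the Poisson
property of the map $\pi_\alpha$, and the use of the Lenard--Magri scheme
\cite{Mag} come from Sections 4.6 and 4.9 there. Their sources include the Miura
maps of the Volterra lattice \cite{Sur} and the treatment of a related
correspondence in \cite{EKZ}. The point \eqref{xi} appears in Section 4.7 of
\cite{AFIT}, and the conclusions of Lemma \ref{lem:G} and Proposition
\ref{prop:sub} are essentially in its Sections 5.2 and 5.6, with different
proofs. Everything we need is proved again below. Testing independence on
dominant terms is also an idea of \cite{AFIT}, which follows the work on the
pentagram map \cite{Sch,OST}.

Affolter, George, and Ramassamy \cite{AGR} identified cross-ratio dynamics on
twisted polygons with a cluster integrable system. This gives another route to
integrability in the twisted case, through the dimer theory of Goncharov and
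Kenyon \cite{GK}. For the algebro-geometric approach, see \cite{HMNP}.

The probabilistic ingredient is classical. Descents of independent trials are a
basic example in \cite{BDF}. Events that exclude each other when adjacent, and
are independent otherwise, were related to sums over independent sets by Shearer
\cite{She}. We are not aware of an earlier use of this in cross-ratio dynamics.

\section{Spaces and maps}\label{spaces}

\subsection{Polygons and their moduli}

Throughout, $\KK=\R$ or $\C$, $n\ge3$, and $m=\lfloor n/2\rfloor$. ``Generic''
refers to a dense Zariski open set. Coranks and independence of functions are
meant at generic points unless we say otherwise. Logarithms and square roots are
local branches. Over $\R$ they are taken of absolute values, and we suppress the
resulting locally constant signs.

A \emph{twisted $n$-gon} is a sequence $(p_i)_{i\in\Z}$ in $\PP^1$ whose
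consecutive triples consist of distinct points, and such that
$p_{i+n}=\Phi(p_i)$ for a M\"obius map $\Phi$, the \emph{monodromy}. It is
\emph{closed} if $\Phi$ is the identity. The relation $\pP\T\pQ$ includes the
requirement that the monodromies coincide.

Put $c_i=[p_i,p_{i+1},p_{i-1},p_{i+2}]$. The map
$z\mapsto[p_i,p_{i+1},p_{i-1},z]$ is the M\"obius map taking
$p_{i-1},p_i,p_{i+1}$ to $1,\infty,0$. Hence every $n$-periodic sequence of
non-zero numbers $c_i$ comes from a twisted $n$-gon, unique up to a M\"obius map,
and the moduli space of twisted $n$-gons is $\cT=(\KK^*)^n$. Closed polygons form
a smooth subvariety $\cP\subset\cT$ of dimension $n-3$: once $p_0,p_1,p_2$ are
fixed, the vertices $p_3,\dots,p_{n-1}$ are coordinates on it, and they are
recovered from $c_1,\dots,c_{n-3}$. We write $c\T c'$ if the two classes have
related representatives.

\subsection{Coordinates on the relation}

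Let $\cX=(\KK\setminus\{0,1\})^n$, with coordinates $x_i$, $i\in\Z/n$. Set
\[
y_i=1-x_i,\qquad X=x_1\cdots x_n,\qquad Y=y_1\cdots y_n.
\]
For $\alpha\neq0$ define $\pi_\alpha\colon\cX\to\cT$ and
$\tau\colon\cX\to\cX$ by
\[
\pi_\alpha(x)=c,\quad c_i=\alpha\,x_iy_{i+1};\qquad\qquad \tau(x)=y.
\]

\begin{lemma}\label{lem:coord}
Let $\alpha\ne0,1$. Then $c\T c'$ if and only if $c=\pi_\alpha(x)$ and
$c'=\pi_\alpha(\tau x)$ for some $x\in\cX$.
\end{lemma}

\begin{proof}
Let $\pP\T\pQ$. The points $p_i,p_{i+1},q_i,q_{i+1}$ are distinct, so the numbers
$x_i=[p_i,p_{i+1},p_{i-1},q_i]$ define a point of $\cX$. We have
$[p_i,p_{i+1},q_{i+1},p_{i+2}]=1-x_{i+1}$ by the symmetries of the cross-ratio.
Therefore the rule $[a,b,u,v][a,b,v,w]=[a,b,u,w]$ gives
\begin{equation}\label{cocycle}
c_i=x_i\,[p_i,p_{i+1},q_i,q_{i+1}]\,y_{i+1},
\end{equation}
that is, $c=\pi_\alpha(x)$. Likewise $c'=\pi_\alpha(x')$, where
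$x_i'=[q_i,q_{i+1},q_{i-1},p_i]$. Choose the coordinate on $\PP^1$ so that
$p_i=0$ and $q_i=\infty$. Then \eqref{rel} reads
$p_{i\pm1}=(1-\alpha)q_{i\pm1}$, and
\[
x_i+x_i'=\frac{p_{i-1}}{p_{i-1}-p_{i+1}}+\frac{q_{i+1}}{q_{i+1}-q_{i-1}}=1.
\]

Conversely, given $x$, take $\pP$ with cross-ratios $\pi_\alpha(x)$ and define
$q_i$ by $[p_i,p_{i+1},p_{i-1},q_i]=x_i$. Then $q_{i+n}=\Phi(q_i)$, and
\eqref{cocycle} implies \eqref{rel}. In particular $q_i\ne q_{i+1}$, and the
normalization above shows that $q_{i-1}\ne q_{i+1}$. So $\pQ$ is a twisted
polygon related to $\pP$, and the first part applies.
\end{proof}

We use the local coordinates $\theta_i=\log(x_i/y_i)$ on $\cX$, in which $\tau$
is $\theta\mapsto-\theta$, and the vector fields
\[
\partial_i=\frac{\partial}{\partial\theta_i}=x_iy_i\frac{\partial}{\partial x_i},
\qquad e_i=c_i\frac{\partial}{\partial c_i}.
\]
Differentiating $\log c_i$ and $\log c_{i-1}$, we find
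\begin{equation}\label{dpi}
d\pi_\alpha(\partial_i)=y_ie_i-x_ie_{i-1}.
\end{equation}
Thus $\sum v_i\partial_i\in\ker d\pi_\alpha$ if and only if
$y_iv_i=x_{i+1}v_{i+1}$ for all $i$. This kernel is zero if $X\ne Y$ and is a
line if $X=Y$. Where $X\neq Y$, the local diffeomorphisms
$\pi_\alpha\tau\pi_\alpha^{-1}$ are the \emph{branches} of the relation $\T$.

\section{Integrals from coin tossing}\label{coins}

\subsection{The main identity}

For $I\subset\Z/n$, let $c_I=\prod_{i\in I}c_i$, and let
$c_{[n]}=c_1\cdots c_n$. Call $I$ \emph{sparse} if it contains no two cyclically
adjacent elements, and put
\[
F_k=\sum_{I\text{ sparse},\ |I|=k}c_I\quad(0\le k\le m),\qquad
E_\alpha=\frac1{c_{[n]}}\Big(\sum_{k=0}^m(-1)^k\alpha^{-k}F_k\Big)^2 .
\]
For $S\subset\Z/n$, define its weight and its set of \emph{descents} by
\[
w(S)=\prod_{i\in S}x_i\prod_{i\notin S}y_i,\qquad
D(S)=\{i : i\in S,\ i+1\notin S\}.
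\]
When $0<x_i<1$, the weight is the probability that $S$ is the set of coins
showing heads. The argument below uses only $x_i+y_i=1$.

\begin{theorem}\label{thm:coins}
If $c=\pi_\alpha(x)$, then
\begin{equation}\label{key}
\sum_{k=0}^m F_k(c)\Big(\frac s\alpha\Big)^k
=\sum_{S\subset\Z/n}(1+s)^{|D(S)|}\,w(S).
\end{equation}
\end{theorem}

\begin{proof}
Since $(1+s)^{|D(S)|}=\sum_{I\subset D(S)}s^{|I|}$, the right hand side is the
sum over $I$ of $s^{|I|}$ times the total weight of the sets $S$ with
$I\subset D(S)$. Two descents cannot be adjacent, so only sparse $I$ contribute.
For sparse $I$, the condition $I\subset D(S)$ prescribes $2|I|$ distinct coins and
leaves the others free. The total weight is therefore
$\prod_{i\in I}x_iy_{i+1}=\alpha^{-|I|}c_I$.
\end{proof}

\begin{corollary}\label{cor:inv}
The pull-backs of $F_1,\dots,F_m,c_{[n]}$ by $\pi_\alpha$ are $\tau$-invariant.
Moreover,
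\begin{equation}\label{casimir}
\sum_{k=0}^m(-1)^k\alpha^{-k}F_k\circ\pi_\alpha=X+Y,\qquad
E_\alpha\circ\pi_\alpha=\alpha^{-n}\Big(\frac XY+2+\frac YX\Big).
\end{equation}
\end{corollary}

\begin{proof}
The involution $\tau$ exchanges the weights of $S$ and of its complement. On a
circle these two sets have equally many descents, so \eqref{key} is
$\tau$-invariant. So is $c_{[n]}\circ\pi_\alpha=\alpha^nXY$. For \eqref{casimir},
put $s=-1$ in \eqref{key}: only $S=\Z/n$ and $S=\varnothing$ have no descents.
\end{proof}

\subsection{Independence}\label{lowest}

By a Laurent series in $t_1,t_2,\dots$ (finitely many variables) we mean a power
series divided by a monomial. Its \emph{lowest term} is the one whose exponent
vector is lexicographically least.

\begin{lemma}\label{lem:low}
Let $f=(f_1,\dots,f_r)$ consist of regular functions on $\cT$ or on $\cP$. Suppose
that, along some family of polygons with parameters $t_j$, they are Laurent
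series whose lowest terms have linearly independent exponent vectors. Then a
dense Zariski open set is a union of level sets of $f$ on which
$df_1,\dots,df_r$ are everywhere linearly independent.
\end{lemma}

\begin{proof}
Lowest terms multiply. Hence distinct monomials in $f_1,\dots,f_r$ have lowest
terms with distinct exponents, and $R(f)\not\equiv0$ for every non-zero complex
polynomial $R$. The algebraic Sard theorem \cite[Proposition III.10.6]{Har} says
that the critical values of a morphism from a smooth complex variety to $\C^r$
lie in the zero set of a non-zero polynomial $R$. Apply it to $f$ (complexified
if $\KK=\R$) and take the set $\{R(f)\ne0\}$. It is dense because $R(f)$ is a
non-zero rational function of the coordinates.
\end{proof}

\begin{corollary}\label{cor:indep}
The functions $F_1,\dots,F_m,c_{[n]}$ are independent on $\cT$.
\end{corollary}

\begin{proof}
Put $t_i=1/c_i$. The lowest term of $F_k$ is $(t_1t_3\cdots t_{2k-1})^{-1}$, and
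that of $c_{[n]}$ is the only one that involves $t_2$.
\end{proof}

\section{Integrability for twisted polygons}\label{twisted}

\subsection{Main Theorem 1}

For $\alpha\in\KK$, consider the bivector field on $\cT$
\[
\Pi_\alpha=\sum_{i\in\Z/n}\Big((c_i+c_{i+1}-\alpha)\,e_i\wedge e_{i+1}
+c_{i+1}\,e_i\wedge e_{i+2}\Big).
\]
It defines the bracket
\[
\{c_i,c_{i+1}\}_\alpha=c_ic_{i+1}(c_i+c_{i+1}-\alpha),\qquad
\{c_i,c_{i+2}\}_\alpha=c_ic_{i+1}c_{i+2}
\]
of \cite{AFIT}; for $n=3,4$, contributions to the same pair of indices are added.
For even $n$, put $c_{even}=c_2c_4\cdots c_n$ and $c_{odd}=c_1c_3\cdots c_{n-1}$.

\begin{mainthm}[\cite{AFIT}]\label{main1}
All the $\Pi_\alpha$ are Poisson structures. For $\alpha\ne0,1$, the relation
$\T$ on $\cT$ is Liouville integrable. More precisely:
\begin{enumerate}
\item It preserves $\Pi_\alpha$ and the independent functions
$c_{[n]},F_1,\dots,F_m$.
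\item If $n=2m+1$, then $\Pi_\alpha$ has corank $1$ and Casimir $E_\alpha$. The
functions $F_k^2/c_{[n]}$, $1\le k\le m$, are in involution, and they remain
independent when $E_\alpha$ is added.
\item If $n=2m$, then $\Pi_\alpha$ has corank $2$ and Casimirs $E_\alpha$ and
$c_{even}/c_{odd}$. The functions $F_k^2/c_{[n]}$, $1\le k\le m-1$, are in
involution, and they remain independent when both Casimirs are added.
\item The Hamiltonian vector fields of the integrals span the same space for all
the structures $\Pi_\beta$, $\beta\in\KK$.
\end{enumerate}
\end{mainthm}

\subsection{The Poisson structure}

For a bivector $B$ and a covector $\eta$, write $B\eta=B(\eta,\cdot)$. On $\cX$,
consider the constant Poisson structure
\[
\Lambda=\sum_i\partial_i\wedge\partial_{i+1},\qquad
\Lambda\Big(\sum_i\eta_i\,d\theta_i\Big)=\sum_i(\eta_{i-1}-\eta_{i+1})\,\partial_i .
\]
It is preserved by $\tau$. Its kernel is spanned by
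$\sum d\theta_i=d\log(X/Y)$ and, if $n$ is even, by $\sum(-1)^id\theta_i$.

\begin{lemma}\label{lem:poisson}
For $\alpha\neq0$, the map $\pi_\alpha$ takes $-\alpha\Lambda$ to $\Pi_\alpha$ at
every point of $\cX$.
\end{lemma}

\begin{proof}
By \eqref{dpi}, the image of $\Lambda$ is
\[
\sum_i\Big((y_iy_{i+1}+x_{i+1}x_{i+2})\,e_i\wedge e_{i+1}
-x_{i+1}y_{i+2}\,e_i\wedge e_{i+2}\Big).
\]
Here $x_{i+1}y_{i+2}=c_{i+1}/\alpha$, and the first coefficient equals
$(y_{i+1}-x_iy_{i+1})+(x_{i+1}-x_{i+1}y_{i+2})=1-(c_i+c_{i+1})/\alpha$.
\end{proof}

\subsection{Proof of Main Theorem \ref{main1}}

\emph{Invariance, corank, and Casimirs.}
Let $\alpha\neq0$. Where $X\ne Y$, the map $\pi_\alpha$ identifies
$-\alpha\Lambda$ locally with $\Pi_\alpha$. Rational identities that hold on an
open set hold everywhere. So $\Pi_\alpha$ is Poisson (also for $\alpha=0$, by
continuity), and its corank is that of $\Lambda$. By \eqref{casimir}, $E_\alpha$
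is a Casimir. For even $n$, so is $c_{even}/c_{odd}$, whose pull-back is
$\prod(x_i/y_i)^{(-1)^i}$.

Both $\pi_\alpha$ and $\pi_\alpha\tau$ are Poisson maps, so the branches of $\T$
preserve $\Pi_\alpha$. Together with Lemma \ref{lem:coord} and Corollaries
\ref{cor:inv} and \ref{cor:indep}, this proves item 1.

\emph{Involution and item 4.}
Put
\[
h_k=\frac{F_k}{\sqrt{c_{[n]}}}\quad(0\le k\le m),\qquad
H_\beta=\sum_{k=0}^m(-\beta)^{-k}h_k\quad(\beta\ne0).
\]
The functions $h_k$ and the integrals $c_{[n]},F_1,\dots,F_m$ are smooth functions
of each other. Let $\cH$ be the $\KK$-linear span of the $h_k$. By the Vandermonde
determinant, any $m+1$ of the $H_\beta$ span $\cH$.

Since $H_\beta^2=E_\beta$ and $H_\beta$ is generically non-zero, we have
$\Pi_\beta\,dH_\beta=0$. Also $\Pi_\alpha-\Pi_\beta=(\beta-\alpha)\Pi'$, where
$\Pi'=\sum e_i\wedge e_{i+1}$. Hence, for all $\alpha\in\KK$,
\begin{equation}\label{lenard}
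\Pi_\alpha\,dH_\beta=(\beta-\alpha)\,\Pi'\,dH_\beta .
\end{equation}
Take $\alpha=\gamma\ne\beta$ and pair with $dH_\gamma$. As $H_\gamma$ is a Casimir
of $\Pi_\gamma$, we get $\Pi'(dH_\beta,dH_\gamma)=0$. By \eqref{lenard} again, the
functions in $\cH$ commute with respect to every $\Pi_\alpha$, and so do their
squares.

Next, use $m+1$ values $\beta\ne0,\alpha$ in \eqref{lenard}. We obtain
\begin{equation}\label{same}
\{\Pi_\alpha\,df: f\in\cH\}=\{\Pi'\,df: f\in\cH\},
\end{equation}
where the constants relating the two sides depend neither on the point nor on
the branch of the square root. This proves item 4.

\emph{Independence in items 2 and 3.}
The functions $h_0,\dots,h_m$ are independent by Corollary \ref{cor:indep}. One
may replace $h_0$ by $H_\alpha$ and then square each function. Thus $E_\alpha$ and
$F_k^2/c_{[n]}$, $1\le k\le m$, are independent. For even $n$ we have
$F_m=c_{even}+c_{odd}$, so
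\begin{equation}\label{top}
h_m^2=\frac{c_{even}}{c_{odd}}+2+\frac{c_{odd}}{c_{even}},
\end{equation}
and $h_m^2$ may be replaced by $c_{even}/c_{odd}$. \qed

\section{Integrability for closed polygons}\label{closed}

\subsection{Main Theorem 2}

\begin{mainthm}[\cite{AFIT}]\label{main2}
An open dense subset of $\cP$ is foliated by submanifolds of dimension
$\lfloor\frac{n-3}2\rfloor$, each equipped with an affine structure. For every
$\alpha\ne0,1$, the relation $\T$ preserves each of these submanifolds and acts on
it as a parallel translation. Neither the submanifolds nor their affine
structures depend on $\alpha$.
\end{mainthm}

The submanifolds are level sets of the integrals, and they need not be connected.
The affine structure is given by a frame of commuting vector fields, and being a
parallel translation means commuting with their flows.

\subsection{The integrals of a closed polygon}

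Represent $c\in\cP$ by a polygon $\pP$ with all vertices finite, and let
$a_i=p_{i+1}-p_i$. Define $x=\xi(\pP)\in\cX$ by
\begin{equation}\label{xi}
x_i=\frac{a_{i-1}}{a_{i-1}+a_i},\qquad y_i=\frac{a_i}{a_{i-1}+a_i}.
\end{equation}
The definition of $c_i$ reads $c_i=x_iy_{i+1}$, so $c=\pi_1(x)$. Moreover $X=Y$.
Hence $c_{[n]}=X^2$ and, by \eqref{casimir}, $X=\frac12\sum(-1)^kF_k$.

Near $\cP$ we always take the branch of $\sqrt{c_{[n]}}$ that equals
$\frac12\sum(-1)^kF_k$ on $\cP$. Then the $h_k$ are regular functions on $\cP$,
preserved by all the relations $\T$. Define another basis $G_0,\dots,G_m$ of $\cH$
by
\begin{equation}\label{defG}
\sum_k h_ks^k=\sum_k(-1)^kG_k\,(1+s)^k .
\end{equation}

\begin{lemma}\label{lem:G}
On $\cP$ one has $G_0=2$ and, for $k\geq1$,
\begin{equation}\label{G}
G_k=\sum_{1\le i_1<\dots<i_k\le n}\ \prod_{l=1}^k
\frac{p_{i_{l+1}}-p_{i_l+1}}{p_{i_l}-p_{i_l+1}},\qquad i_{k+1}=i_1+n.
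\end{equation}
In particular, $G_1=n$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:coins}, $(-1)^kG_k$ is the sum of $w(S)/X$ over the sets $S$
with $k$ descents. For $k=0$ this is $(X+Y)/X=2$. A set with descents
$i_1<\dots<i_k$ is the complement of a union of intervals $[i_l+1,j_l]$, with
arbitrary $j_l$ subject to $i_l<j_l<i_{l+1}$. For such a set,
\[
\frac{w(S)}X=\prod_{i\notin S}\frac{a_i}{a_{i-1}}=\prod_{l=1}^k\frac{a_{j_l}}{a_{i_l}} .
\]
Summing $a_{j_l}$ over $j_l$ gives $p_{i_{l+1}}-p_{i_l+1}$.
\end{proof}

\begin{lemma}\label{lem:Gindep}
For $n\geq4$, the functions $G_2,\dots,G_m$ on $\cP$ satisfy the hypothesis of
Lemma \ref{lem:low}.
\end{lemma}

\begin{proof}
Fix distinct numbers $z_1,\dots,z_m$ and put $p_{2j-1}=z_j$, $p_{2j}=z_j-t_j$. If
$n$ is odd, also fix $p_n$ different from all $z_j$. Among the denominators in
\eqref{G}, only $p_{2j-1}-p_{2j}=t_j$ vanish at $t=0$. So each summand is a power
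series divided by at most $k$ distinct variables $t_j$. The least possible
exponent is that of $(t_1\cdots t_k)^{-1}$, and it can come only from the indices
$1,3,\dots,2k-1$. Its coefficient is $(z_2-z_1)\cdots(z_k-z_{k-1})(z_1-z_k)$,
which is non-zero for $k\ge2$. Thus the lowest term of $G_k$ is a non-zero
multiple of $(t_1\cdots t_k)^{-1}$.
\end{proof}

\subsection{The Poisson structure on closed polygons}

\begin{proposition}\label{prop:sub}
The subvariety $\cP$ is a Poisson submanifold of $(\cT,\Pi_1)$. At each of its
points, the induced structure is non-degenerate if $n$ is odd, and has corank at
most $1$ if $n$ is even.
\end{proposition}

\begin{proof}
Let $\pP$ and $x=\xi(\pP)$ be as above, and let $W\subset T_x\cX$ be the image of
$d\xi$ at $\pP$. Since $\pi_1\xi$ is the projection to the moduli space,
$d\pi_1(W)=T_c\cP$. We have $\xi^*d\theta_i=da_{i-1}/a_{i-1}-da_i/a_i$. Hence the
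kernel of $d\xi$ consists of the infinitesimal affine motions of $\pP$, and
$\dim W=n-2$. The two independent covectors
\[
\sigma=\sum_i d\theta_i,\qquad \rho=\sum_i p_i\,d\theta_i
\]
vanish on $W$, because $\xi^*\sigma=0$ and $\xi^*\rho=\sum da_i=0$. So
$W=\ker\sigma\cap\ker\rho$. Furthermore,
\[
\Lambda\sigma=0,\qquad \Lambda\rho=-\sum_i(a_{i-1}+a_i)\,\partial_i\ne0 .
\]
By \eqref{dpi} and \eqref{xi},
$d\pi_1(\Lambda\rho)=-\sum(a_ie_i-a_{i-1}e_{i-1})=0$. Thus $\Lambda\rho$ spans the
line $\ker d\pi_1$.

Let $\eta\in T^*_c\cT$ and $\hat\eta=\pi_1^*\eta$. By Lemma \ref{lem:poisson},
$\Pi_1\eta=-d\pi_1(\Lambda\hat\eta)$. The covector $\hat\eta$ vanishes on
$\Lambda\sigma$ and $\Lambda\rho$, so skew-symmetry gives $\Lambda\hat\eta\in W$.
Therefore $\Pi_1\eta\in T_c\cP$, which is the first claim.

If $\Pi_1\eta=0$, then $\Lambda\hat\eta$ is a multiple of $\Lambda\rho$, that is,
$\hat\eta\in\KK\rho+\ker\Lambda$. Since $\rho$ and $\sigma$ vanish on $W$, the
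restriction $\hat\eta|_W$ is zero for odd $n$, and is a multiple of
$\sum(-1)^id\theta_i|_W$ for even $n$. This restriction determines
$\eta|_{T_c\cP}$, and the second claim follows.
\end{proof}

\subsection{Proof of Main Theorem \ref{main2}}

For $n=3$ the space $\cP$ is a point, so let $n\ge4$. By Lemmas \ref{lem:low} and
\ref{lem:Gindep}, an open dense subset of $\cP$ is a union of regular level sets
$L$ of $(G_2,\dots,G_m)$. Each $L$ is preserved by all the relations $\T$, and
\[
\dim L=(n-3)-(m-1)=\Big\lfloor\frac{n-3}2\Big\rfloor .
\]

The vector fields $V_k=\Pi_1\,dG_k$, $2\le k\le m$, are tangent to $\cP$ by
Proposition \ref{prop:sub}. The $G_k$ are in involution, so these fields commute
and are tangent to $L$. If $n$ is odd, the proposition shows that
$V_2,\dots,V_m$ are independent at each point of $L$. If $n$ is even, it shows
that they span a space of dimension at least $m-2$. In this case $V_m=0$, because
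$G_m=\pm h_m$ is a Casimir by \eqref{top}. In both cases the fields $V_k$ with
$2\le k\le\lfloor\frac{n-1}2\rfloor$ form a commuting frame on $L$. They define an
affine structure, and nothing so far depends on $\alpha$.

Now let $c,c'\in L$ and $c\T c'$. By Lemma \ref{lem:coord}, $c=\pi_\alpha(x)$ and
$c'=\pi_\alpha(\tau x)$ for some $x\in\cX$. By \eqref{same},
$V_k=\Pi_\alpha\,df$ for some $f\in\cH$. Corollary \ref{cor:inv} and our choice of
the square root give $f\circ\pi_\alpha=f\circ\pi_\alpha\tau$ near $x$. The
Hamiltonian vector field of this function with respect to $-\alpha\Lambda$
projects to $V_k$ under both Poisson maps $\pi_\alpha$ and $\pi_\alpha\tau$.
Following its trajectory from $x$, we see that the flow $\varphi_k^t$ of $V_k$
satisfies
\[
\varphi^t_k(c)\T\varphi^t_k(c')\qquad\text{for all small }t.
\]
So the relation commutes with these flows. The corresponding branch of $\T$
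preserves the frame $(V_k)$, and in affine coordinates it is a parallel
translation. \qed

\begin{remark}
The last display does not require $X\ne Y$, the condition for a branch to exist
at $x$. This condition holds on almost every $L$. Indeed, by \eqref{casimir} it
fails exactly when $\alpha^nE_\alpha=4$. By \eqref{defG},
$E_\alpha=\big(\sum_kG_k(\alpha^{-1}-1)^k\big)^2$, and on $\cP$ this is a
non-constant polynomial in the independent functions $G_2,\dots,G_m$.
\end{remark}

\end{document}
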